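\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pf}{\operatorname{pf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bK}{{\bar K}}
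\newcommand{\bk}{\bar\kappa}

\title{The supersymmetric path integral on the double loop space and the Witten genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Witten genus of a string manifold was found by formally localizing an integral over the space of maps from a two-dimensional torus. In this paper, we construct such an integral for every closed string manifold. Its action is the local action of a $(0,1)$ linear sigma model, with a higher derivative kinetic term that preserves supersymmetry. We show that the integral converges absolutely, with no cutoff on the modes, and that it satisfies Stokes' theorem and a Duistermaat--Heckman formula. The integral of the constant function $1$ is the Witten genus. The main ingredient is a two-dimensional version of the fermionic integral of Hanisch and Ludewig, from which we build an equivariantly closed Thom form of infinite rank.
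\end{abstract}

\section{Introduction}

Atiyah \cite{Atiyah}, following Witten, explained the index theorem as a localization formula for an integral of differential forms over the loop space. This integral has since been constructed. Hanisch and Ludewig \cite{HL} defined its fermionic part, the top degree component of a form on the loop space, by a Pfaffian formula. The integral itself and its localization formula were obtained for iterated integrals in \cite{HL2,GL}; see also \cite{GM}.

The same reasoning, with the circle replaced by a torus $T=\C/\Lambda$, leads to the Witten genus and explains its modularity \cite{Witten,AKMW}. Here the domain of integration is the \emph{double loop space} $\M X=C^\infty(T,X)$, and two new difficulties appear. There is no Wiener measure on maps from a surface to a curved manifold. Moreover, the Pfaffian has a local anomaly, which must be cancelled globally on $\M X$ without destroying supersymmetry. To our knowledge, the existing mathematical treatments for general $X$ either define the integral to be the outcome of the localization formula, or are perturbative. In this paper, we construct the integral and prove the localization formula as a theorem about it.

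Let $X$ be a closed string manifold of dimension $n$, that is, a spin manifold with $\frac12p_1(X)=0$. Embed $X$ in $\R^D$, with normal bundle $E$ of even rank $r\geq4$. For small $0<\rho\leq1$, put
\begin{equation}\label{tube}
U=\{x+y \mid x\in X,\ y\in E_x,\ |y|<\rho\},\qquad s(x+y)=\frac{y}{(\rho^2-|y|^2)^2}.
\end{equation}
We pull $E$ back along the projection $\pr:U\to X$, so that $s$ is a section of $E$ over $U$ with zero set $X$. Let $\kappa$ and $\bk$ be the multiples of $\partial_{\bar z}$ and $\partial_z$ fixed in \eqref{kappa} below. The complex vector field $K(\phi)=\kappa\phi$ on $\M U$ determines the equivariant differential $d_K=d+\iota_K$. The action and the canonical two-form are
\begin{equation}\label{action}
S(\phi)=\tfrac12\langle Q\bk\phi,\kappa\phi\rangle,\qquad \omega(v,v')=\langle Q\bk v,v'\rangle,\qquad Q=(1+\varepsilon\Delta)^m,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the bilinear $L^2$ pairing. The path integral that we consider is
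\begin{equation}\label{formal}
\I(\theta)\overset{\text{formally}}{=}\int_{\M U}e^{-S-\omega}\wedge\Theta\wedge\theta .
\end{equation}
In this formula, $\Theta$ is a Thom form for the submanifold $\M X\subset\M U$, which has infinite codimension. Up to local terms that involve a string structure, it is the Berezin integral over the sections $\chi$ of $\phi^*E$,
\begin{equation}\label{formalTheta}
\int d\chi\,\exp\Bigl(\tfrac12\langle\chi,(\nabla_\kappa+F)\chi\rangle-i\langle\chi,\nabla s\rangle-\tfrac12\langle s,s\rangle\Bigr),
\end{equation}
with $F$ the curvature of $E$. For $Q=1$, the exponents in \eqref{formal} and \eqref{formalTheta} add up to the usual $(0,1)$ supersymmetric Lagrangian with Fermi multiplets in $E$ and superpotential $s$ \cite{HullWitten,GJW}. This is the linear sigma model for $X$. Forms on $\M X$ are integrated by pulling them back along $\pr$.

We construct $\Theta$ in \S\ref{SecThom}. In \S\ref{SecIntegral}, we define the top degree component of $e^{-\omega}\wedge\Theta\wedge\theta$ and the Gaussian measure $\mathbb W$ with formal density $e^{-S}$. The forms $\theta$ that we integrate may have components in all degrees. They are only required to be \emph{tempered}, which is a growth condition (Def.~\ref{DefTempered}). Our main result is the following.

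\begin{theorem}\label{Main}
Let $X$ be a closed string manifold and let $k\geq3$. There is a number $m_0$, depending only on $k$, such that the following holds for all $m\geq m_0$, all $\varepsilon>0$, all lattices $\Lambda$ and all tempered forms $\theta$ of order $k$ on $\M U$.
\begin{enumerate}[\normalfont(i)]
\item The integral
\begin{equation}\label{DefI}
\I(\theta)=(2\pi)^{-D/2}\int\,[e^{-\omega}\wedge\Theta\wedge\theta]_{\tp}\;d\mathbb W
\end{equation}
converges absolutely. It is the limit of the normalized integrals of $e^{-S-\omega}\wedge\Theta\wedge\theta$ over the finite-dimensional spaces of trigonometric polynomials.
\item If $d_K\theta$ is also tempered of order $k$, then $\I(d_K\theta)=0$.
\item If $d_K\theta=0$, then
\begin{equation}\label{Loc}
\I(\theta)=(2\pi)^{-n/2}\int_X\mathrm W(X)\wedge\theta|_X,\qquad
\mathrm W(X)=\exp\Bigl(\sum_{j\geq2}\frac{G_{2j}}{4j}\tr R^{2j}\Bigr),
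\end{equation}
where $R$ is the curvature of $TX$ and $G_{2j}=\sum_{0\neq\lambda\in\Lambda}\lambda^{-2j}$.
\item Every non-empty $H^k$-open subset of $\M U$ contains the support of a tempered form of order $k$ with non-zero integral.
\end{enumerate}
In particular, for $\Lambda=2\pi(\Z+\tau\Z)$, the number $\I(1)$ is the Witten genus of $X$, evaluated at $\tau$.
\end{theorem}

Part (iv) distinguishes $\I$ from the right hand side of \eqref{Loc}, which only sees constant maps. Every homotopy class of maps from $T$ contributes to $\I$, and (iii) is a cancellation statement. No basis of $\Lambda$ enters the definition of $\I(1)$, so its modular invariance is visible before localizing, as in Witten's argument.

Let us be clear about the scope of the theorem. We keep $\varepsilon>0$ and $\rho>0$. Formally, the nonlinear sigma model is recovered as both tend to zero. For equivariantly closed forms on $\M X$, (iii) shows that $\I(\theta)$ is independent of these parameters. We do not take this limit for general forms, which would amount to constructing the two-dimensional nonlinear sigma model. We also do not claim reflection positivity.

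\medskip

The closest earlier work is the following. Berwick-Evans \cite{BE} and Coloma, Fiorenza and Landi \cite{CFL} identify the Witten class with an inverse regularized Euler class of the normal bundle of $X$ in $\M X$. Costello \cite{Costello} obtains it from a perturbative quantization. Dai and Han \cite{DaiHan} construct elliptic Bismut--Chern characters on $\M X$, and identify Pfaffian sections with elliptic holonomies, thereby extending Atiyah's formula for the integrand to the torus. For $s=0$, our form $\Theta$ is an object of the same kind. Two-dimensional supersymmetric models with flat target and no regulator were constructed by Jaffe, Lesniewski and Weitsman \cite{JLW1}.

Several of the ideas that we use are known. Formula \eqref{formalTheta} is the Thom form of Mathai and Quillen \cite{MQ}, which Atiyah and Jeffrey \cite{AJ} applied formally in infinite dimensions. Higher derivative regularization goes back to Slavnov \cite{Slavnov}, and regularized Pfaffians are studied in \cite{JLW2}. The anomaly is classical \cite{Quillen,Freed,HullWitten}, and Bunke \cite{Bunke} showed that geometric string structures trivialize the Pfaffian line bundle. We give a direct proof of the version that we need, which has to include forms of all degrees.

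\medskip

The paper is organized as follows. After some preliminaries, we construct the fermionic integral on the torus in \S\ref{SecFermi} and compute its anomaly. In \S\ref{SecThom}, we cancel the anomaly and estimate the resulting Thom form. The path integral is defined in \S\ref{SecIntegral}, and Thm.~\ref{Main} is proved in \S\ref{SecMain}.

\subsection{Preliminaries I: Forms on the Double Loop Space}

\paragraph{The torus.} Let $|T|$ be the area of $T$ and put $\nu=\pi/|T|$. The symbol $\int_T$ denotes integration against the Haar measure of total mass one. We set
\begin{equation}\label{kappa}
\kappa=\nu^{-1}\partial_{\bar z},\qquad \bk=\nu^{-1}\partial_z,\qquad \Delta=-\kappa\bk .
\end{equation}
The characters $e_\lambda(z)=e^{\nu(\lambda\bar z-\bar\lambda z)}$, $\lambda\in\Lambda$, satisfy $\kappa e_\lambda=\lambda e_\lambda$ and $\bk e_\lambda=-\bar\lambda e_\lambda$. We write $f=\sum f_\lambda e_\lambda$, and $\Pi_L$ is the projection onto the modes with $|\lambda|\leq L$. Sobolev norms are defined with the weights $(1+|\lambda|^2)^k$. Recall that $H^2$ is a Banach algebra contained in $C^0$, and that $H^3\subset C^1$.

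\paragraph{Local forms.} For a manifold $Y$, let $\M Y=C^\infty(T,Y)$ and $\M^kY=H^k(T,Y)$. A form on $\M Y$ is a complex-valued element $\theta=\sum_j\theta_j$ of $\prod_j\Omega^j(\M Y)$, in the sense of \cite[\S33]{KM}. Besides $K$, we use the conjugate vector field $\bK(\phi)=\bk\phi$.

Pulling back $\vartheta\in\Omega(Y)$ along all evaluation maps gives a form $\hat\vartheta$ on $\M Y$ with values in $C^\infty(T)$. It satisfies $d\hat\vartheta=\widehat{d\vartheta}$, $\mathscr L_K\hat\vartheta=\kappa\hat\vartheta$ and $\mathscr L_\bK\hat\vartheta=\bk\hat\vartheta$. Cartan's formula therefore gives
\begin{equation}\label{Cartan}
d_K^2\hat\vartheta=\kappa\hat\vartheta,\qquad d_K\int_T\iota_\bK\hat\vartheta=-\int_T\iota_\bK d_K\hat\vartheta .
\end{equation}

\paragraph{Tempered forms.} Fix $k\geq3$ and write $w=w(\phi)=1+\|\phi\|_{H^k}$. We say that a form $\theta$ on $\M U$ has \emph{type} $(M,\varrho)$ at $\phi$ if
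\[
|\theta_j(\phi)(v_1,\dots,v_j)|\leq j!\,M\varrho^j\,\|v_1\|_{H^k}\cdots\|v_j\|_{H^k}\qquad\text{for all }j.
\]
The wedge product of forms of types $(M,\varrho)$ and $(M',\varrho')$ has type $(MM',\varrho+\varrho')$. The exponential of a two-form of norm at most $\varrho^2$ has type $(1,\varrho)$.

\begin{definition}\label{DefTempered}
A form $\theta$ on $\M U$ is \emph{tempered of order $k$} if each $\theta_j$ extends continuously to $\M^kU\times(H^k)^j$, and there is a constant $C$ such that $\theta$ has type $(e^{Cw^k},Cw^k)$ at every $\phi$.
\end{definition}

The same definition applies on $\M X$, and pullback along $\pr$ preserves tempered forms after raising the order. Tempered forms are closed under products. They include the forms $\hat\vartheta(z)$ for $\vartheta\in\Omega(X)$, their contractions with $K$ and $\bK$, and the integrals of products of these over subsets of powers of $T$.

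\subsection{Preliminaries II: String Geometry}

Let $P\to Y$ be a principal $\Spin_r$-bundle with connection form $A$ and curvature $F=dA+A^2$, and let $E$ be the associated bundle of rank $r$. Traces are taken in $\R^r$. The Chern--Simons form
\[
\cs=\tr\bigl(A\wedge F-\tfrac13A^3\bigr)\in\Omega^3(P)
\]
satisfies $d\,\cs=\tr F^2$, and $-\frac1{16\pi^2}\tr F^2$ represents $\frac12p_1(E)$.

By a \emph{geometric string structure}, we mean a form $H\in\Omega^3(Y)$ together with a differential character $h$ on $P$ whose curvature is $-\frac1{16\pi^2}(\cs-H)$; compare \cite{Waldorf}. Thus $h$ assigns elements of $\mathrm U(1)$ to two-cycles, and its value on the boundary of a three-chain is the exponential of $2\pi i$ times the integral of the curvature. In particular, $dH=\tr F^2$.

Such a structure exists if $\frac12p_1(E)=0$. Indeed, the Cheeger--Simons refinement of $\frac12p_1(E)$ is then given by a three-form $-\frac1{16\pi^2}H$, while its pullback to $P$ is given by $-\frac1{16\pi^2}\cs$ \cite[\S2]{CS}. The difference of these two forms is closed with integral periods, so it is the curvature of a character.

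We view $h$ as a function on $\M P$. It equals one on constant maps, and
\begin{equation}\label{dh}
dh=\frac\nu4\,h\int_T\iota_\bK\iota_K(\widehat{\cs}-\hat H).
\end{equation}
To check the constant, write $z=x+iy$. Then $\kappa\wedge\bk=-\frac i{2\nu^2}\partial_x\wedge\partial_y$, the Haar measure is $\frac\nu\pi dx\,dy$, and
\[
\frac\nu4\cdot\Bigl(-\frac{i}{2\nu^2}\Bigr)\cdot\frac\nu\pi=2\pi i\cdot\Bigl(-\frac1{16\pi^2}\Bigr).
\]
The function $h$ extends continuously to $\M^3P$, by integrating the curvature over a short geodesic homotopy to a smooth map.

The normal bundle of a string manifold $X\subset\R^D$ is spin and has $\frac12p_1(E)=0$. We choose a connection and a geometric string structure for it over $X$, and we pull them back to $U$.

\section{The Fermionic Integral on the Torus}\label{SecFermi}

In this section, we define the top degree functional for the operator $\D_a=\kappa+a$ on $L^2(T,\C^r)$, where $r$ is even and $a\in H^2(T,\mathfrak{so}_r(\C))$. This operator is skew for the bilinear pairing. We start with two lattice sums.

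\begin{lemma}\label{LemLattice}
The limit $G_2=\lim_{L\to\infty}\sum_{0<|\lambda|\leq L}\lambda^{-2}$ exists. For every $\mu\in\Lambda$,
\begin{equation}\label{shell}
\lim_{L\to\infty}\ \sum_{|\lambda|\leq L<|\lambda+\mu|}\frac1\lambda=\frac{\nu\bar\mu}2 .
\end{equation}
\end{lemma}

\begin{proof}
The number $\lambda^{-2}$ differs by $O(|\lambda|^{-3})$ from the mean of $u^{-2}$ over the period cell at $\lambda$. The integral of $u^{-2}$ over an annulus vanishes, and the cells meeting a circle of radius $L$ contribute $O(1/L)$. This proves the first claim.

By Abel summation, $G_2$ is Hecke's value $\lim_{t\searrow0}\sum\lambda^{-2}|\lambda|^{-t}$. The quasi-periods of the Weierstrass zeta function are therefore given by the classical formula $\zeta(u+\mu)-\zeta(u)=G_2\mu+\nu\bar\mu$ \cite{Weil}. Since $\sum_{|\lambda|\leq L}(u+\lambda)^{-1}$ tends to $\zeta(u)-G_2u$, we get
\[
\sum_{|\lambda|\leq L}\Bigl(\frac1{u+\mu+\lambda}-\frac1{u+\lambda}\Bigr)\longrightarrow\nu\bar\mu .
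\]
After cancellation, there remain the first terms with $|\lambda+\mu|>L$ and the second terms with $|\lambda-\mu|>L$. These are $O(L)$ fractions, each equal to $\lambda^{-1}+O(L^{-2})$. Substituting $-\lambda$ for $\lambda$ in the second group, we see that the sum is twice the sum in \eqref{shell}, up to $O(1/L)$.
\end{proof}

\paragraph{Finite-dimensional top degrees.} Let $\mathcal E_L=\Pi_LL^2(T,\R^r)$. We orient the constants in the standard way and their complement $\mathcal E_L'$ arbitrarily. For an operator $B$, let $B_L$ be its compression to $\mathcal E_L\otimes\C$. Regarding $\xi_1,\dots,\xi_{2N}\in L^2(T,\C^r)$ as linear forms on $\mathcal E_L$, we put
\[
Z_L(a;\xi_1,\dots,\xi_{2N})=\frac{[e^{\omega_a}\wedge\xi_1\wedge\dots\wedge\xi_{2N}]_{\tp}}{\pf(\kappa|_{\mathcal E'_L})},\qquad\omega_a(v,v')=\langle v,\D_av'\rangle .
\]
For $N=0$, we write $Z_L(a)$. If $(\D_a)_L$ is invertible, the Pfaffian formula of \cite{MQ,HL} reads, with our signs,
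\begin{equation}\label{Wick}
Z_L(a;\xi_1,\dots,\xi_{2N})=Z_L(a)\,\pf\bigl(-\langle\xi_i,(\D_a)_L^{-1}\Pi_L\xi_j\rangle\bigr)_{i,j}.
\end{equation}
If $a$ and the $\xi_i$ are constant, the modes decouple, and the non-constant ones contribute $\det(1+a/\lambda)$ for each pair $\pm\lambda$. For small constant $a$, Lemma~\ref{LemLattice} thus gives
\begin{equation}\label{constant}
\lim_{L\to\infty}Z_L(a;\xi_1,\dots,\xi_{2N})=Z_0(a;\xi_1,\dots,\xi_{2N})\exp\Bigl(-\sum_{j\geq1}\frac{G_{2j}}{4j}\tr a^{2j}\Bigr).
\end{equation}

Fix a small invertible constant $a_0\in\mathfrak{so}_r(\C)$. Then $\G=\D_{a_0}^{-1}$ is the Fourier multiplier $\G(\lambda)=(\lambda+a_0)^{-1}$. It belongs to the Schatten class $S_3$. We say that $a$ is \emph{near} $a_0$ if $\|a-a_0\|_\infty\|\G\|<\frac12$. For such $a$, the operators $\D_a$ and $(\D_a)_L$ have uniformly bounded inverses.

\begin{proposition}\label{PropZ}
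The limit $Z=\lim_{L\to\infty}Z_L$ exists and is an entire function of $a\in H^2$. It satisfies
\begin{equation}\label{Zbound}
|Z(a;\xi_1,\dots,\xi_{2N})|\leq N^Ne^{C(1+\|a\|_{H^2})^3}\|\xi_1\|_{L^2}\cdots\|\xi_{2N}\|_{L^2}.
\end{equation}
For $a$ near $a_0$, formula \eqref{Wick} holds with $Z$ and $\D_a^{-1}$ in place of their truncations. For every $a$, there are smooth $\xi_1,\dots,\xi_{2N}$ with $Z(a;\xi_1,\dots,\xi_{2N})\neq0$.
\end{proposition}

\begin{proof}
Put $b=a-a_0$. For a skew trace class operator $B$, consider
\[
f_L(b,B)=\frac{\pf(\D_a+B)_L}{\pf(\D_{a_0})_L},\qquad Y_L=\Pi_L\G(b+B)\Pi_L .
\]
Then
\[
f_L^2=\det(1+Y_L)=\det\nolimits_3(1+Y_L)\exp\bigl(\Tr Y_L-\tfrac12\Tr Y_L^2\bigr).
\]
The regularized determinant $\det_3(1+Y)$ is continuous on $S_3$, bounded by $\exp(C\|Y\|_3^3)$, and non-zero if $1+Y$ is invertible \cite[Thm.~9.2]{Simon}. Moreover, $Y_L\to\G(b+B)$ in $S_3$.

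It remains to control the two traces. The terms containing $B$ converge and are bounded by $C\|B\|_1(1+\|b\|_\infty+\|B\|_1)$, because $B$ is of trace class. Since $\G(\lambda)=\lambda^{-1}-a_0\lambda^{-2}+O(|\lambda|^{-3})$, Lemma~\ref{LemLattice} shows that $\Tr(\G_Lb_L)$ converges and is $O(\|b\|_\infty)$. Finally,
\[
\Tr(\G_Lb_L)^2=\sum_\mu\ \sum_{|\lambda|,|\lambda+\mu|\leq L}\tr\bigl(\G(\lambda)\,b_{-\mu}\,\G(\lambda+\mu)\,b_\mu\bigr).
\]
Fix $\mu$. There are $O((1+|\mu|)^2)$ terms with $|\lambda|\leq2|\mu|+C$. For the others, we have
\[
\G(\lambda)\otimes\G(\lambda+\mu)=\lambda^{-2}+O\bigl((1+|\mu|)|\lambda|^{-3}\bigr),
\]
and dropping the condition $|\lambda+\mu|\leq L$ changes the sum of the $\lambda^{-2}$ by $O((1+|\mu|)/L)$. By Lemma~\ref{LemLattice}, the inner sum therefore converges, and it is bounded by $C(1+|\mu|)^2|b_\mu||b_{-\mu}|$ uniformly in $L$. Hence the double sum converges and is $O(\|b\|_{H^1}^2)$.

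We have shown that $f_L^2$ converges pointwise and that
\[
|f_L(b,B)|\leq\exp\bigl(C(1+\|b\|_{H^2}+\|B\|_1)^3\bigr).
\]
On a complex line through the origin, the $f_L$ form a normal family. All limit functions have the same square and take the value $1$ at the origin, so they coincide. Thus $f_L$ converges to an entire function $f$. By Cauchy's formula, all derivatives converge as well.

Let $\xi\wedge\xi'$ denote the skew operator $v\mapsto\xi\langle\xi',v\rangle-\xi'\langle\xi,v\rangle$. The function
\begin{equation}\label{gen}
Z_L(a_0)\,f_L\Bigl(b,\sum_{j=1}^Nt_j\,\xi_{2j-1}\wedge\xi_{2j}\Bigr)
\end{equation}
is affine in each $t_j$, and its coefficient of $t_1\cdots t_N$ is $Z_L(a;\xi_1,\dots,\xi_{2N})$. By \eqref{constant}, $Z_L(a_0)$ has a non-zero limit. This proves convergence. For unit vectors $\xi_i$, Cauchy's estimate on the polydisc $|t_j|\leq1/N$ gives \eqref{Zbound}. For $a$ near $a_0$, the Neumann series shows that $(\D_a)_L^{-1}\Pi_L\to\D_a^{-1}$ strongly, so \eqref{Wick} passes to the limit.

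For the last claim, take $B=-\Pi_Lb\Pi_L$. Since $\G$ is compact, $\|\G(b+B)\|<1$ for large $L$, and then $f(b,B)\neq0$. Write $B$ as a finite sum of operators $\xi\wedge\xi'$ with smooth $\xi,\xi'$. Then some coefficient of the limit of \eqref{gen} is non-zero, and each coefficient is a value of $Z(a;\,\cdot\,)$.
\end{proof}

\paragraph{The anomaly.} The function $Z$ is not gauge invariant. The failure is caused by the modes on the boundary of the cutoff.

\begin{proposition}\label{PropAnomaly}
For $\gamma\in H^3(T,\mathfrak{so}_r(\C))$, the derivative of $Z(a)$ satisfies
\begin{equation}\label{Ward}
Z'(a)\bigl[\kappa\gamma+[a,\gamma]\bigr]=-\frac\nu2\,Z(a)\int_T\tr(\bk\gamma\cdot a).
\end{equation}
\end{proposition}

\begin{proof}
By analyticity and density, we may assume that $a$ is near $a_0$, and that $b=a-a_0$ and $\gamma$ are trigonometric polynomials. Write $\D=\D_a$ and $\Pi=\Pi_L$. We have $\kappa\gamma+[a,\gamma]=[\D,\gamma]$ and
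\[
[\D,\gamma]_L=[\D_L,\gamma_L]+B,\qquad B=\Pi\bigl(b\,\Pi^\perp\gamma-\gamma\,\Pi^\perp b\bigr)\Pi .
\]
Hence the logarithmic derivative of $Z_L$ in this direction is $\frac12\Tr(\D_L^{-1}B)$.

The operator $B$ is uniformly bounded and involves only the $O(L)$ modes within bounded distance of the circle $|\lambda|=L$. On these modes, $\G=O(1/L)$. In the identity
\[
\D_L^{-1}=\G_L-\G_L(b_L-b_L\D_L^{-1}b_L)\G_L,
\]
the second term therefore contributes $O(1/L)$ to the trace. For the first term, \eqref{shell} gives
\[
\Tr(\G_L\,b\,\Pi^\perp\gamma)=\sum_\mu\sum_{|\lambda|\leq L<|\lambda+\mu|}\tr\bigl(\G(\lambda)b_{-\mu}\gamma_\mu\bigr)\longrightarrow\frac\nu2\sum_\mu\bar\mu\tr(b_{-\mu}\gamma_\mu)=-\frac\nu2\int_T\tr(\bk\gamma\cdot b).
\]
Exchanging $b$ and $\gamma$ changes the sign of this limit, by integration by parts. Thus $\frac12\Tr(\D_L^{-1}B)$ tends to $-\frac\nu2\int_T\tr(\bk\gamma\cdot b)$. Here $b$ may be replaced by $a$, since $a_0$ is constant.
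\end{proof}

\section{The Thom Form}\label{SecThom}

In this section, we construct the form $\Theta$. Let $P\to Y$ be a principal $\Spin_r$-bundle, with $r\geq4$ even, equipped with a connection and a geometric string structure. Let $s$ be a section of $E$, viewed as an equivariant function $P\to\R^r$.

Since $\Spin_r$ is $2$-connected, every map $T\to Y$ lifts to $P$, and the group $\M\Spin_r$ is connected. Hence $\M P\to\M Y$ is a principal bundle with connected structure group. We first define $\Theta$ on $\M P$ and then show that it descends.

\paragraph{The fermionic integral with form-valued arguments.} On $\M P$, put
\[
\alpha=\hat A,\qquad\alpha_K=\iota_K\alpha,\qquad\alpha_\bK=\iota_\bK\alpha,\qquad\eta=\widehat{\nabla s},\qquad a=d_K\alpha+\alpha^2=\alpha_K+\hat F .
\]
We write $s$ for $\hat s$. The first identity in \eqref{Cartan} gives
\begin{equation}\label{susy}
d_Ka=\kappa\alpha+[a,\alpha],\qquad d_Ks=\eta-\alpha s,\qquad d_K\eta=\D_as-\alpha\eta .
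\end{equation}
For $b\in H^2$, let $Z(b;\eta)$ be the even form whose value on $v_1,\dots,v_{2N}$ is $Z(b;\eta(v_1),\dots,\eta(v_{2N}))$. We define $Z(a;\eta)$ by substituting $\hat F$ into the Taylor series at $b=\alpha_K$. In each degree, this is a finite sum. Our rigorous version of \eqref{formalTheta} is
\[
\Theta_0=e^{-\frac12\langle s,s\rangle}Z(a;\eta).
\]

\begin{lemma}\label{LemTheta0}
We have $d_K\Theta_0=-\frac\nu2\,\mathcal N\wedge\Theta_0$, where $\mathcal N=\int_T\tr(\bk\alpha\cdot a)$.
\end{lemma}

\begin{proof}
By the chain rule and \eqref{susy}, the claim is an identity among the values of $a$, $\alpha$, $\eta$ and $s$ at a point of $\M P$. We prove it with the degree zero part of $a$ regarded as an independent variable in $H^2$. Both sides are entire in this variable, so we may assume that it is near $a_0$. Then Prop.~\ref{PropZ} gives
\begin{equation}\label{MQform}
\Theta_0=Z(a)\exp\bigl(-\tfrac12\langle s,s\rangle-\tfrac12\langle\eta,\D_a^{-1}\eta\rangle\bigr).
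\end{equation}
By \eqref{susy}, we have $d_K\D_a^{-1}=\D_a^{-1}\alpha-\alpha\D_a^{-1}$. The terms containing $\alpha$ therefore cancel in the derivative of each pairing, and we find
\[
d_K\langle s,s\rangle=2\langle s,\eta\rangle,\qquad d_K\langle\eta,\D_a^{-1}\eta\rangle=\langle\D_as,\D_a^{-1}\eta\rangle-\langle\eta,s\rangle=-2\langle s,\eta\rangle .
\]
So the exponential in \eqref{MQform} is closed. Finally, \eqref{Ward} extends to form-valued arguments by differentiation, and gives $d_KZ(a)=-\frac\nu2\mathcal N\wedge Z(a)$.
\end{proof}

\paragraph{Cancelling the anomaly.} Consider the local counterterm
\[
\mathcal C=\int_T\tr\bigl(\alpha_\bK(2\hat F+\alpha_K)\bigr).
\]

\begin{lemma}\label{LemCounter}
We have $d_K\mathcal C=2\mathcal N-\int_T\iota_\bK d_K\widehat{\cs}$.
\end{lemma}

\begin{proof}
With $\nabla=d+[\alpha,\,\cdot\,]$, the formulas of Cartan and Bianchi give
\[
\nabla\alpha_K=\kappa\alpha-\iota_K\hat F,\qquad\nabla\alpha_\bK=\bk\alpha-\iota_\bK\hat F,\qquad\nabla\hat F=0 .
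\]
The degree three part of $d_K\mathcal C-2\mathcal N$ is thus $-2\int_T\tr(\iota_\bK\hat F\cdot\hat F)=-\int_T\iota_\bK\,d\,\widehat{\cs}$. The degree one part is
\[
\int_T\tr\bigl(\alpha_\bK\,\iota_K\hat F-\alpha_K\,\iota_\bK\hat F+\alpha_\bK\,\kappa\alpha-\alpha_K\,\bk\alpha\bigr).
\]
We integrate the last two terms by parts and use the structure equation $\kappa\alpha_\bK-\bk\alpha_K+[\alpha_K,\alpha_\bK]=\iota_\bK\iota_K\hat F$. The result is
\[
-\int_T\tr\bigl(\alpha_K\,\iota_\bK\hat F-\alpha_\bK\,\iota_K\hat F+\alpha\,\iota_\bK\iota_K\hat F-\alpha[\alpha_K,\alpha_\bK]\bigr)=-\int_T\iota_\bK\iota_K\widehat{\cs}.\qedhere
\]
\end{proof}

\begin{definition}[The Thom form]
We set
\[
\Theta=h\cdot\exp\Bigl(\frac\nu4\,\mathcal C-\frac\nu4\int_T\iota_\bK\hat H\Bigr)\wedge\Theta_0 .
\]
\end{definition}

\begin{theorem}\label{ThmThom}
The form $\Theta$ descends to $\M Y$ and satisfies $d_K\Theta=0$. Its restriction to the constant maps is
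\begin{equation}\label{restriction}
\Theta|_Y=e^{-|s|^2/2}Z_0(F;\nabla s)\wedge\exp\Bigl(-\sum_{j\geq1}\frac{G_{2j}}{4j}\tr F^{2j}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Cartan}, \eqref{dh} and the two lemmas, $d_K\Theta$ is the product of $\Theta$ with
\[
\frac\nu4\int_T\iota_\bK\Bigl(\iota_K(\widehat{\cs}-\hat H)-d_K\widehat{\cs}+d_K\hat H\Bigr)=\frac\nu4\int_T\iota_\bK\,d(\hat H-\widehat{\cs})=0 .
\]
The form $\Theta$ is built from functions and from the horizontal forms $\hat F$, $\eta$ and $\iota_\bK\hat H$. Hence $\iota_V\Theta=0$ for every vertical vector field $V$ on $\M P$. Since $\iota_V$ and $\iota_K$ anticommute, we obtain
\[
\mathscr L_V\Theta=d_K\iota_V\Theta+\iota_Vd_K\Theta=0 .
\]
The structure group is connected, so $\Theta$ is basic. On constant maps, $K=\bK=0$ and $h=1$, and \eqref{restriction} follows from \eqref{constant}.
\end{proof}

The first factor in \eqref{restriction} is the Mathai--Quillen form of $(E,s)$. Its term of degree $r$ in $\nabla s$ is $e^{-|s|^2/2}\,\nabla s_1\wedge\dots\wedge\nabla s_r$.

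The formula for $\Theta$ extends continuously to $\M^3P$. It is still basic there, by density of the smooth maps. So $\Theta$ extends continuously to $\M^3Y$.

\paragraph{The estimate.} From now on, $Y=U$ and $s$ is given by \eqref{tube}. For $\phi\in\M^kU$, let
\[
\delta=\delta(\phi)=\min_{z\in T}\bigl(\rho^2-|\phi(z)-\pr\,\phi(z)|^2\bigr)\in(0,1].
\]
Below, $c$ and $C$ are positive constants independent of $\phi$, and $p$ is an exponent that depends only on $k$. All three may change from line to line.

In order to use \eqref{Zbound}, we need a frame of controlled size. We embed the compact manifold $P|_X$ in a Euclidean space.

\begin{lemma}\label{LemFrame}
For $\phi\in\M^kU$, the map $\pr\circ\phi$ has a lift $\tilde\phi:T\to P|_X$ with $\|\tilde\phi\|_{H^3}\leq Cw^p$.
\end{lemma}

\begin{proof}
The map $\pr\circ\phi$ is $Cw$-Lipschitz. Cut $T$ into congruent parallelograms of a fixed shape and of diameter comparable to $c/w$. For small $c$, each of them is mapped into one of finitely many fixed closed balls, over which we trivialize $P$.

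Choose lifts at the vertices arbitrarily. As $\Spin_r$ is compact and connected, they extend to a $Cw$-Lipschitz lift over the edges. After rescaling, the boundary values on a cell form a loop in $\Spin_r$ with bounded Lipschitz constant. These loops form a compact set in the uniform topology, nearby loops are joined by geodesic homotopies, and $\Spin_r$ is simply connected. Hence they bound discs with a uniform Lipschitz constant. We obtain a $Cw$-Lipschitz lift on all of $T$.

Mollifying this lift at a small multiple of the scale $1/w$ gives a map $\psi$ that is uniformly close to it and has $j$-th derivatives of size $O(w^j)$. Let $\tilde\phi(z)$ be the point closest to $\psi(z)$ in the fiber over $\pr\,\phi(z)$. This is a fixed smooth function of $\phi(z)$ and $\psi(z)$, which gives the bound.
\end{proof}

\begin{proposition}\label{PropEstimate}
At $\phi\in\M^kU$, the form $\Theta$ has type
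\begin{equation}\label{type}
\Bigl(\exp\bigl(Cw^p-c\,\delta^{-2}w^{-2}\bigr),\ Cw^p\delta^{-3}\Bigr).
\end{equation}
The same is true for $\Theta\wedge\theta$ if $\theta$ is tempered of order $k$.
\end{proposition}

\begin{proof}
In the frame of Lemma~\ref{LemFrame}, and for $H^k$-unit vectors $v,v'$, we have
\[
\|\alpha_K\|_{H^2}+\|\alpha_\bK\|_{H^2}+\|\hat F(v,v')\|_{H^2}\leq Cw^p,\qquad\|\eta(v)\|_{L^2}\leq C\delta^{-3}.
\]
Since $|h|=1$, the factor in front of $\Theta_0$ has type $(e^{Cw^p},Cw^p)$.

By \eqref{Zbound} and Cauchy's estimate on a polydisc of radius $1/j$, the $j$-th derivative of $Z(\,\cdot\,;\xi_1,\dots,\xi_{2N})$ at $\alpha_K$ has norm at most $j^jN^Ne^{Cw^p}\prod\|\xi_i\|_{L^2}$. The corresponding term of $Z(a;\eta)$ has degree $2j+2N$. It carries the factor $1/j!$ and is a sum over at most $(2j+2N)!/(2N)!$ arrangements of the arguments. As $j^j\leq e^jj!$ and $N^N\leq(2N)!$, the form $Z(a;\eta)$ has type $(e^{Cw^p},Cw^p\delta^{-3})$.

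Finally, the function whose minimum is $\delta$ is $Cw$-Lipschitz, so it is at most $2\delta$ on a disc of radius $c\delta/w$. If $\delta\leq\rho^2/4$, then $|s|^2\geq c\delta^{-4}$ on this disc. In all cases, we therefore have $\langle s,s\rangle\geq c\delta^{-2}w^{-2}-C$. The claim follows from the rule for the type of a product.
\end{proof}

\section{Definition of the Path Integral}\label{SecIntegral}

In this section, we define the two remaining ingredients of \eqref{DefI}. Forms on $\M U$ are extended by zero to all maps $T\to\R^D$.

\paragraph{Modes.} Let $\mathbf e_1,\dots,\mathbf e_D$ be the standard basis of $\R^D$, viewed as constant maps. Choose one element from each pair $\pm\lambda$ of non-zero lattice points. Let $\J$ be the set of pairs $\ell=(\lambda,i)$, with $\lambda$ a chosen element and $1\leq i\leq D$. We put
\[
\lambda_\ell=\lambda,\qquad Q_\ell=(1+\varepsilon|\lambda|^2)^m,\qquad u_\ell=\sqrt2\,\mathrm{Re}(e_\lambda)\,\mathbf e_i,\qquad u'_\ell=\sqrt2\,\mathrm{Im}(e_\lambda)\,\mathbf e_i .
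\]
In the coordinates $\phi=x+\sum_\ell(x_\ell u_\ell+y_\ell u'_\ell)$, with $x\in\R^D$, formula \eqref{action} becomes
\begin{equation}\label{modes}
S=\frac12\sum_\ell|\lambda_\ell|^2Q_\ell\,(x_\ell^2+y_\ell^2),\qquad-\omega=\sum_\ell i\bar\lambda_\ell Q_\ell\,dx_\ell\wedge dy_\ell .
\end{equation}

\paragraph{The measure.} Let $\mathbb W$ be the product of the Lebesgue measure in $x$ with the centered Gaussian measures of variance $(|\lambda_\ell|^2Q_\ell)^{-1}$ in $x_\ell$ and $y_\ell$. The non-constant part $\varphi=\phi-x$ satisfies $\mathbb E\|\varphi\|_{H^{m-1}}^2<\infty$. By Fernique's theorem, $\exp(C\|\varphi\|_{H^{m-1}})$ is then integrable for every $C$. For $k\leq m-1$, every non-empty open subset of $H^k$ has positive measure, since the Cameron--Martin space is dense. See \cite{Bogachev} for both facts.

\paragraph{The top degree.} The next definition is that of \cite{HL}, for the operator $Q\bk$, written in the above basis and divided by the constant reduced Pfaffian. For a finite subset $J\subset\J$, let $u_J$ be the list of the pairs $u_\ell,u'_\ell$ with $\ell\in J$, and let $g_J=\prod_{\ell\in J}(i\bar\lambda_\ell Q_\ell)^{-1}$.

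\begin{definition}[The top degree]
For a form $\Xi$, we set
\begin{equation}\label{top}
[e^{-\omega}\wedge\Xi]_{\tp}=\sum_{J\subset\J\text{ finite}}g_J\,\Xi(\mathbf e_1,\dots,\mathbf e_D,u_J).
\end{equation}
\end{definition}

The terms of this series do not depend on the choices made between $\lambda$ and $-\lambda$.

\begin{lemma}\label{LemTop}
Let $m\geq k+8$, and let $\Xi$ have type $(M,\varrho)$ at $\phi$, with $\varrho\geq1$. Then the sum of the absolute values of the terms in \eqref{top} is at most $M\exp(C\varrho^{1/3})$.
\end{lemma}

\begin{proof}
Let $b_\ell=|\lambda_\ell Q_\ell|^{-1}\|u_\ell\|_{H^k}\|u_\ell'\|_{H^k}$. Then $b_\ell\leq C|\lambda_\ell|^{-17}$, so that $B=\sum_\ell b_\ell^{1/8}$ is finite. Consequently,
\[
\sum_{|J|=j}\ \prod_{\ell\in J}b_\ell\leq\Bigl(\sum_{|J|=j}\ \prod_{\ell\in J}b_\ell^{1/8}\Bigr)^8\leq\Bigl(\frac{B^j}{j!}\Bigr)^8 .
\]
Since $(2j+D)!\leq C^{j+1}(j!)^2$, the series is bounded by
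\[
CM\varrho^D\sum_j\frac{(C\varrho^2)^j}{(j!)^6}\leq CM\varrho^D\exp\bigl(6(C\varrho^2)^{1/6}\bigr).\qedhere
\]
\end{proof}

\paragraph{Finite-dimensional integrals.} Let $\J_L=\{\ell\in\J:|\lambda_\ell|\leq L\}$ and $V_L=\Pi_LL^2(T,\R^D)$. We orient $V_L$ by the basis $\mathbf e_1,\dots,\mathbf e_D,u_{\J_L}$ and define
\begin{equation}\label{IL}
\I_L(\theta)=(2\pi)^{-D/2}\prod_{\ell\in\J_L}\frac{\lambda_\ell}{2\pi i}\int_{V_L\cap\M U}e^{-S-\omega}\wedge\Theta\wedge\theta .
\end{equation}
This is an ordinary integral of a differential form over a bounded open set. By \eqref{modes}, it can be rewritten as
\begin{equation}\label{IL2}
\I_L(\theta)=(2\pi)^{-D/2}\int\sum_{J\subset\J_L}g_J\,(\Theta\wedge\theta)_{\Pi_L\phi}(\mathbf e_1,\dots,\mathbf e_D,u_J)\;d\mathbb W(\phi).
\end{equation}

\section{The Main Theorem}\label{SecMain}

This section contains the proof of Thm.~\ref{Main}. Throughout, $\theta$ is tempered of order $k$ and $m\geq k+8$.

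\paragraph{Convergence.} By Prop.~\ref{PropEstimate} and Lemma~\ref{LemTop}, the sum of the absolute values of the terms of $[e^{-\omega}\wedge\Theta\wedge\theta]_{\tp}$ is at most $\exp(Cw^p\delta^{-1}-c\delta^{-2}w^{-2})$. By the inequality
\[
(C+1)w^p\delta^{-1}\leq c\,\delta^{-2}w^{-2}+C'w^{2p+2},
\]
it is bounded, for a new value of $p$, by
\begin{equation}\label{dominant}
\exp(Cw^p-\delta^{-1}).
\end{equation}
We fix this $p$ and put $m_0=\max(k+8,\,kp+1)$.

The majorant from Lemma~\ref{LemTop} can be chosen locally uniformly on $\M^kU$, so the series \eqref{top} converges locally uniformly there. The bound \eqref{dominant} tends to zero at the boundary of $\M^kU$. Hence the integrand of \eqref{DefI} is continuous on $H^k(T,\R^D)$. For the same reasons, the integrand of \eqref{IL2} converges to it at every $\phi\in H^k$.

It remains to find an integrable majorant. This is where we use that $U$ is bounded. If $\phi$ takes values in $U$, then $|x|\leq\|\phi\|_{L^2}\leq C$. Interpolation gives
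\[
\|\phi\|_{H^k}\leq\|\phi\|_{L^2}^{1-k/(m-1)}\|\phi\|_{H^{m-1}}^{k/(m-1)},\qquad\text{hence}\qquad w^p\leq C(1+\|\varphi\|_{H^{m-1}})
\]
for $m\geq m_0$. The same applies to $\Pi_L\phi$ whenever this map takes values in $U$, and $\Pi_L$ does not increase the $H^{m-1}$ norm. So the integrands of \eqref{DefI} and \eqref{IL2} vanish for $|x|>C$ and are bounded by $C\exp(C\|\varphi\|_{H^{m-1}})$, uniformly in $L$. By dominated convergence, $\I_L(\theta)\to\I(\theta)$. This proves (i).

\paragraph{Supersymmetry.} Let $\beta$ be the one-form $\beta_\phi(v)=\frac12\langle Q\bk\phi,v\rangle$. Then $d_K\beta=S+\omega$. Since $\beta$ is translation invariant, $d_K^2\beta=0$.

The real and imaginary parts of $K$ are tangent to $V_L$, so $d_K$ commutes with restriction to $\mathcal O_L=V_L\cap\M U$. On this bounded set, $w$ is bounded. By \eqref{type}, the coefficients of $\Theta$ vanish faster than any power of $\delta$, and so do those of $d\Theta=-\iota_K\Theta$.

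Let $\vartheta$ be a smooth form on $\mathcal O_L$ such that $\vartheta$ and $d\vartheta$ are bounded. We claim that
\begin{equation}\label{Stokes}
\int_{\mathcal O_L}\Theta\wedge d_K\vartheta=0 .
\end{equation}
Indeed, the integrand is $d_K(\Theta\wedge\vartheta)$, and its top component is that of $d(\Theta\wedge\vartheta)$. The function $\min(1,\max(0,\delta/t-1))$ is Lipschitz with compact support in $\mathcal O_L$. Its gradient is $O(1/t)$ and is supported where $\delta\leq2t$. Inserting this function, integrating by parts and letting $t\to0$ gives \eqref{Stokes}.

If $\theta$ and $d_K\theta$ are tempered, then $\theta$ and $d\theta=d_K\theta-\iota_K\theta$ are bounded on $\mathcal O_L$. Taking $\vartheta=e^{-S-\omega}\wedge\theta$, we obtain $\I_L(d_K\theta)=0$ for all $L$. Now (ii) follows from (i).

\paragraph{Localization.} Let $d_K\theta=0$. We apply the usual deformation argument \cite{BGV} on $V_L$. Let $\I_{L,t}(\theta)$ be defined by \eqref{IL} with $Q$ replaced by $tQ$, for $t\geq1$. The constant in front of the integral does not depend on $t$, and
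\[
\frac d{dt}\,e^{-t\,d_K\beta}\wedge\theta=-d_K\bigl(\beta\wedge e^{-t\,d_K\beta}\wedge\theta\bigr).
\]
By \eqref{Stokes}, $\I_{L,t}(\theta)$ is independent of $t$.

In \eqref{IL2}, the effect of this replacement is to multiply $g_J$ by $t^{-|J|}$ and to evaluate the form at $x+t^{-1/2}\Pi_L\varphi$. The form $\Theta\wedge\theta$ is continuous with compact support on $V_L$. Letting $t\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}\label{onU}
\I(\theta)=(2\pi)^{-D/2}\int_U\Theta|_U\wedge\theta|_U .
\end{equation}

The form $\theta|_U$ is closed and bounded. By the radial homotopy formula, it differs from $\pr^*(\theta|_X)$ by the differential of a bounded form. By \eqref{Stokes} for $L=0$, we may therefore replace it by $\pr^*(\theta|_X)$. The section $s$ maps each fiber of $U$ diffeomorphically onto the corresponding fiber of $E$, preserving the orientation. The fiber integral of the Mathai--Quillen form in \eqref{restriction} is thus $(2\pi)^{r/2}$, and \eqref{onU} becomes
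\[
\I(\theta)=(2\pi)^{-n/2}\int_X\exp\Bigl(-\sum_{j\geq1}\frac{G_{2j}}{4j}\tr F^{2j}\Bigr)\wedge\theta|_X .
\]
The form $\tr F^2=dH$ is exact. Since $TX\oplus E$ is trivial, $\tr F^{2j}$ is cohomologous to $-\tr R^{2j}$. This proves (iii).

Let $\pm x_i$ be the formal Chern roots of $TX\otimes\C$, so that $\tr R^{2j}$ represents $2\sum_i(2\pi\sqrt{-1}\,x_i)^{2j}$. When $p_1(X)=0$, the Witten genus is \cite{Zagier}
\[
\int_X\prod_i\exp\Bigl(\sum_{j\geq2}\frac{G_{2j}(\Z+\tau\Z)}{2j\,(2\pi\sqrt{-1})^{2j}}\,x_i^{2j}\Bigr).
\]
For $\Lambda=2\pi(\Z+\tau\Z)$, the class of $\mathrm W(X)$ is this integrand with each $x_i$ replaced by $2\pi x_i$. The replacement multiplies the integral by $(2\pi)^{n/2}$. Hence $\I(1)$ is the Witten genus.

\paragraph{The support.} Suppose that $\I$ vanishes on all tempered forms of order $k$ supported in a non-empty open set $\mathcal O\subset\M^kU$. Choose a smooth $\phi\in\mathcal O$. Let $\vartheta$ be a form with constant coefficients that is pulled back from $V_L$ along $\Pi_L$. Its products with bump functions on small $H^k$-balls around $\phi$ are tempered. The integrand of \eqref{DefI} is continuous and $\mathbb W$ charges all open sets, so
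\begin{equation}\label{vanish}
[e^{-\omega}\wedge\Theta\wedge\vartheta]_{\tp}(\phi)=0 .
\end{equation}

Define an alternating form on $V_L$ by
\[
\Theta^L(v_1,\dots,v_j)=\sum_{J\cap\J_L=\emptyset}g_J\,\Theta_\phi(v_1,\dots,v_j,u_J).
\]
This series converges absolutely, by the proof of Lemma~\ref{LemTop}. The left hand side of \eqref{vanish} is a non-zero multiple of the top component of $e^{-\omega}\wedge\Theta^L\wedge\vartheta$ on $V_L$. Since $\vartheta$ is arbitrary and $e^{-\omega}$ is invertible, $\Theta^L=0$. For fixed trigonometric polynomials $v_i$, only the term $J=\emptyset$ survives as $L\to\infty$. Hence $\Theta_\phi=0$.

On the other hand, let $v_1,\dots,v_{2N}$ be tangent to the fibers of $\pr$. The forms $F$ and $H$ are pulled back from $X$, so $\Theta_\phi(v_1,\dots,v_{2N})$ is a non-zero multiple of $Z(\alpha_K;\eta(v_1),\dots,\eta(v_{2N}))$. Every smooth $\C^r$-valued function is of the form $\eta(v)$ for such a complex vector $v$. By the last claim of Prop.~\ref{PropZ}, we get $\Theta_\phi\neq0$. This contradiction proves (iv) and finishes the proof of Thm.~\ref{Main}. \qed

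\begin{remark}[Gauge bundles]
Let $X$ be any closed spin manifold, and let $V$ be a spin vector bundle of even rank with connection over $X$, such that $\frac12p_1(V)=\frac12p_1(X)$. Then $E\oplus V$ has a geometric string structure. The proofs of (i)--(iii) apply verbatim to this bundle with the section $(s,0)$. In \eqref{Loc}, the form $\mathrm W(X)$ is then replaced by $\mathrm W(X)\wedge\mathrm W(V)^{-1}\wedge\pf(F^V)$, where $\mathrm W(V)$ is defined using the curvature $F^V$ of $V$. For $n$ even and $V=TX$, the partition function is the Euler characteristic of $X$.
\end{remark}

\end{document}
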